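\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cat}{\mathcal{C}\mathit{at}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\dchu}{\mathbb{C}\mathsf{hu}}
\newcommand{\tchu}{\mathcal{C}\mathit{hu}}
\newcommand{\madj}{\mathbb{MA}\mathsf{dj}}
\newcommand{\adj}{\mathsf{Adj}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\bu}{^{\bullet}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\pt}{\operatorname{pt}}
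\newcommand{\co}{\operatorname{co}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title[Strictness of the double Chu construction]{Nullary adjunctions and the strictness of the double Chu construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman embedded the poly double category of multivariable adjunctions in a double Chu construction, at the price of collapsing its $(0,0)$-ary morphisms to a point. We construct a strict poly double category with the correct $(0,0)$-ary morphisms (sets, for ordinary adjunctions), so that the units have their full universal property. Over a strict base, the tensor and cotensor products can be made strict too. In general the units cannot be added to this list: for a groupoid $\Omega$, the 2-Chu construction on $(\cat,\Omega)$ is equivalent to a $\cat$-enriched $\ast$-autonomous category if and only if $\Omega$ is essentially discrete.

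We also extend the calculus of parametrized mates to an arbitrary base, and give a necessary and sufficient condition for representability of the Chu--Dialectica construction on an internal polycategory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introductions}

This paper takes up two threads from Shulman's work on the 2-Chu-Dialectica construction~\cite{Shu20}, and each gets its own introduction. The main one concerns multivariable adjunctions. A reader who cares only about Chu and Dialectica categories can read \S\ref{sec:intro2} and then go directly to \S\ref{sec:rep}.

\subsection{First introduction: The missing arity}

Cheng, Gurski and Riehl~\cite{CGR14} organized multivariable adjunctions and their mates into a cyclic double multicategory. Shulman showed that it underlies a poly double category $\madj$, which in turn sits inside a \emph{double Chu construction} $\dchu(\cat,\Set)$. The latter is defined for any 2-multicategory $\sC$ with a 2-presheaf $\Omega$. When $\sC$ has enough structure, its horizontal part $\tchu(\sC,\Omega)$ has bicategorical tensor and cotensor products.

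These results have a defect in arity $(0,0)$. An adjunction $()\to\cA$ is an object of $\cA$, and so is an adjunction $\cA\to()$. Their composite ought to be the hom-set between the two. But if we put an ordinary adjunction $f\dashv g$ in the middle, the two bracketings give
\[ \cB(fa,b)\qquad\text{and}\qquad \cA(a,gb), \]
and these sets are not equal. Shulman leaves open whether a strict 2-polycategory can have the right $(0,0)$-ary morphisms~\cite[\S1.2]{Shu20}, and replaces $\Set$ by a point. As a consequence his unit and counit are universal only in positive arities. Blanco and Zeilberger~\cite{BZ20} use a weak 2-polycategory instead.

We will repair the defect, and then ask how strict the result can be.
\begin{itemize}
\item For \emph{every} $(\sC,\Omega)$ there is a strict $\ast$-poly double category $\dchu^\sharp(\sC,\Omega)$ whose $(0,0)$-ary part is the category $\Omega()$. It has the same objects and vertical arrows as $\dchu(\sC,\Omega)$, and is equivalent to it in positive arities (Theorem~\ref{thm:main}). The positivity restriction on units then disappears (Theorem~\ref{thm:units}).
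\item If $\sC$ is closed monoidal in the $\cat$-enriched sense and has iso-comma objects, and $\Omega$ is an object, then tensors and cotensors can be made strict as well (Theorem~\ref{thm:tensors}).
\item One cannot keep the old polyarrows. If they are left unchanged, the composite of $()\to A$ and $A\to()$ in $\tchu(\cat,\Set)$ can remember, up to isomorphism, only whether the relevant set is empty (Theorem~\ref{thm:old}).
\item One cannot always make the units strict too. The natural conjecture, that the 2-Chu construction over a strict base is equivalent to a $\cat$-enriched $\ast$-autonomous category, is false already for $\sC=\cat$ (Theorem~\ref{thm:nogo}). For groupoids $\Omega$ we determine exactly when it holds.
\end{itemize}

The positive results follow the pattern of Power's coherence theorem~\cite{Pow89}: take formal composites as 1-cells, and pull back the 2-cells. The difficulty is that a $(0,0)$-ary formal composite is a tree with no root, so that there is no evident place at which to evaluate it. (For coherence of categorified cyclic operads, compare~\cite{CO20}.) The last negative result comes from the triple dual diagram of Kelly and Mac~Lane~\cite{KM71}. That diagram need not commute, but we will see that in a $\ast$-autonomous category it always does so after tensoring twice with $\bot$.

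Shulman also asks for a Yoneda condition under which the mate correspondence holds over a general base, covering the enriched, internal and indexed cases together~\cite[\S7]{Shu20}. We give one in Theorem~\ref{thm:mates}. It adapts the axioms of Street and Walters~\cite{SW78} by adding parameters. A different formal approach to two-variable adjunctions, using extranatural transformations, is due to Willerton~\cite{Wil25}.

\begin{rmk}
Theorem~\ref{thm:nogo} applies when $\Omega$ is the groupoid of sets and bijections, but not when $\Omega=\Set$. Thus $\tchu^\sharp(\cat,\Set)$ has a model with strict composition, duals, tensors and cotensors, but I have not decided whether it has one in which the units are also strict.
\end{rmk}

\subsection{Second introduction: One reason for representability}\label{sec:intro2}

Given a polycategory $\Omega$ internal to a closed symmetric monoidal category $\cC$, Shulman constructs polycategories $\adj_\cC(\Omega)(\Gamma)$, one for each context $\Gamma$. He proves that they have tensor products in two situations. In the first, $\Omega$ has tensor products itself, and we get de~Paiva's Dialectica categories~\cite{dP06}. In the second, the polyarrows of $\Omega$ merely assert that all their entries are equal, and we get the Chu construction~\cite{Bar79}. The two hypotheses overlap only when $\Omega$ is trivial.

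They nevertheless have a common generalization. In the second situation a pair $(p,q)$ has one candidate for a tensor product if $p=q$, and none otherwise. So in both situations the polyarrows out of $(p,q)$ are represented by a \emph{family} of objects, in the sense of Diers~\cite{Die79}. We will show that, over a base with finite limits and an initial object, the existence of such families is both sufficient and necessary (Theorem~\ref{thm:rep}). This also produces $\ast$-autonomous categories covered by neither hypothesis, such as one for each effect algebra.

\subsection{Outline}

We recall the double Chu construction in \S\ref{sec:recall}, and supply its nullary part in \S\ref{sec:nullary}. Strict tensor products are constructed in \S\ref{sec:tensors}, and the two obstructions are proved in \S\ref{sec:obstructions}. We treat mates in \S\ref{sec:mates} and the representability criterion in \S\ref{sec:rep}.

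\section{The double Chu construction}\label{sec:recall}

Multicategories and polycategories are always symmetric, and the prefix ``2-'' means strict enrichment in $\cat$. We enlarge the universe when necessary. An \textbf{equivalence} of 2-polycategories is a strict functor that is an equivalence on every hom-category and surjective on objects up to equivalence. Two 2-polycategories are \textbf{equivalent} if a zigzag of such functors joins them. A universal property is \textbf{strict} if it is an isomorphism of hom-categories, and \textbf{bicategorical} if it is an equivalence.

We use $\ast$-polycategories in their entries-only form, which is equivalent to the usual one by~\cite[\S7]{Shu20}. Thus a \textbf{$\ast$-polycategory} $P$ has a strict involution $(-)\bu$ on objects, sets $P(A_1,\dots,A_n)$ of arrows of \textbf{arity} $n\ge0$ with symmetric actions, identities in $P(A,A\bu)$, and compositions
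\[ \circ: P(\Gamma,A)\times P(A\bu,\Delta)\to P(\Gamma,\Delta). \]
Composition is unital, associative, equivariant, and commutative up to reordering the remaining entries; we suppress such reorderings. The underlying polycategory is $P(\Gamma;\Delta)=P(\Gamma,\Delta\bu)$. The only nontrivial axioms whose two sides are nullary are
\begin{equation}\label{eq:nullary}
t\circ t'=t'\circ t,\qquad (h\circ t_2)\circ t_1=(h\circ t_1)\circ t_2,
\end{equation}
where $h$ is binary and the other arrows are unary. A \textbf{$\ast$-poly double category} is an internal category in $\ast$-polycategories. Keeping only its identity vertical arrows gives its \textbf{horizontal 2-polycategory}.

Until \S\ref{sec:rep}, fix a 2-multicategory $\sC$ and a 2-presheaf $\Omega$ on it. The latter consists of categories $\Omega(\Gamma)$, one for each list of objects, with strictly 2-functorial actions of permutations and of the arrows of $\sC$. We write these actions as substitution. An object $\Omega$ of $\sC$ stands for the presheaf $\sC(-;\Omega)$.

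\begin{defn}[{\cite[\S\S6--7]{Shu20}}]
The $\ast$-poly double category $\D=\dchu(\sC,\Omega)$ is as follows.
\begin{itemize}
\item An object is a triple $A=(A^+,A^-,\ul A)$ with $\ul A\in\Omega(A^+,A^-)$. Its dual $A\bu$ exchanges $A^+$ and $A^-$.
\item A horizontal arrow $f$ with entries $(A_1,\dots,A_n)$ has components $f_i:(A_j^+)_{j\ne i}\to A_i^-$. It also has a \emph{clique} on the objects
\[ K_if=\ul A_i(1,f_i)\in\Omega(A_1^+,\dots,A_n^+), \]
that is, isomorphisms $\theta^f_{ij}:K_if\to K_jf$ with $\theta^f_{jk}\theta^f_{ij}=\theta^f_{ik}$.
\item To compose $f$ and $g$ along entries $s$ and $t$, substitute $g_t$ into the data of $f$, and $f_s$ into those of $g$. Then $K_sf$ and $K_tg$ become the same object. Glue the two cliques along this object, and delete it.
\item A vertical arrow $u:A\to B$ consists of $u^\pm:A^\pm\to B^\pm$ and $\ul u:\ul A\to\ul B(u^+,u^-)$. For $a:\Gamma\to A^-$ and $b:\Gamma\to B^-$, it sends each 2-cell $\mu:u^-a\Rightarrow b$ to
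\[ Y_u(\mu)=\ul B(u^+,\mu)\cdot\ul u(1,a)\;:\;\ul A(1,a)\to\ul B(u^+,b). \]
\item A cell $f\to g$ over $(u_1,\dots,u_n)$ is a family $\mu_i:u_i^-f_i\Rightarrow g_i(\vec u^{\,+})$ such that the maps $\kappa_i=Y_{u_i}(\mu_i)$ satisfy
\begin{equation}\label{eq:cell}
\theta^g_{ij}(\vec u^{\,+})\cdot\kappa_i=\kappa_j\cdot\theta^f_{ij}.
\end{equation}
Cells compose by pasting their components.
\end{itemize}
We write $\D_0$ for the $\ast$-polycategory of horizontal arrows, and $\tchu(\sC,\Omega)$ for the horizontal 2-polycategory. There is just one nullary arrow and one nullary cell.
\end{defn}

Unary arrows with entries $A\bu$ and $A$ are maps $a:()\to A^+$ and $y:()\to A^-$ respectively. Their \textbf{pairing} is
\[ \pair{a,y}=\pair{y,a}=\ul A(a,y)\in\Omega(). \]
The pairing of unary cells $\alpha:u^+a\Rightarrow b$ and $\beta:u^-y\Rightarrow z$ is $\ul B(\alpha,\beta)\cdot\ul u(a,y)$. By interchange, it preserves vertical identities and composites. For a binary arrow $h$ and maps $a_i:()\to A_i^+$, we abbreviate $\theta^h_{12}(a_1,a_2)$ to
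\[ \theta^h(a_1,a_2):\pair{h\circ a_2,a_1}\to\pair{h\circ a_1,a_2}. \]
This is an identity if $h$ is, and transposing $h$ inverts it.

\begin{lem}\label{lem:theta}\leavevmode
\begin{enumerate}
\item[(a)] The map $\theta^h(a_1,a_2)$ is natural with respect to cells in all three variables.
\item[(b)] For $h\in\D_0(A_1,B)$ and $h'\in\D_0(B\bu,A_3)$,
\[ \theta^{h\circ h'}(a_1,a_3)=\theta^{h'}(h\circ a_1,a_3)\cdot\theta^h(a_1,h'\circ a_3). \]
\item[(c)] For $k\in\D_0(A_1,A_2,A_3)$,
\[ \theta^{k\circ a_2}(a_1,a_3)=\theta^{k\circ a_1}(a_2,a_3)\cdot\theta^{k\circ a_3}(a_1,a_2). \]
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mu:h\to g$ be a cell over $(u_1,u_2)$, and let $\alpha_i:u_i^+a_i\Rightarrow b_i$. The pairings $\pair{\mu\circ\alpha_2,\alpha_1}$ and $\pair{\mu\circ\alpha_1,\alpha_2}$ are the maps $(K_ig)(\alpha_1,\alpha_2)\cdot\kappa_i(a_1,a_2)$ for $i=1,2$. So (a) follows from~\eqref{eq:cell} and the interchange of $\theta^g_{12}$ with the $\alpha_i$. Part (b) is the definition of the glued clique. Part (c) is the equation $\theta^k_{13}=\theta^k_{23}\theta^k_{12}$ evaluated at $(a_1,a_2,a_3)$.
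\end{proof}

\section{Arity $(0,0)$: the strict completion}\label{sec:nullary}

We would like the composite of two unary arrows to be their pairing. The following definition isolates what is needed to arrange this up to isomorphism.

\begin{defn}
A \textbf{cover} is a map of $\ast$-polycategories $\pi:F\to\D_0$ that is surjective on objects and on each hom-set of positive arity. We omit $\pi$ when applying $\pair{-,-}$ and $\theta$ to arrows of $F$. A \textbf{valuation} on a cover consists of an object $|N|\in\Omega()$ for each $N\in F()$, and an isomorphism
\[ c_{t,t'}:|t\circ t'|\to\pair{t,t'} \]
for each $t\in F(A)$ and $t'\in F(A\bu)$, such that
\begin{equation}\label{eq:val}
c_{t,t'}=c_{t',t},\qquad c_{h\circ t_1,t_2}=\theta^h(t_1,t_2)\cdot c_{h\circ t_2,t_1}.
\end{equation}
\end{defn}

\begin{lem}\label{lem:glue}
A cover with a valuation determines a strict $\ast$-poly double category $\D^F$ as follows. Its objects and its horizontal arrows of positive arity are those of $F$. The vertical arrows and cells between these are those between their images in $\D$. Its nullary arrows and cells are the objects and morphisms of $\Omega()$.
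\end{lem}
\begin{proof}
Operations with output of positive arity have no nullary inputs. They and their axioms are therefore inherited from $F$ and $\D$. Define the composite of unary arrows $t,t'$ to be $|t\circ t'|$, and the composite of unary cells $\mu:t\to s$ and $\mu':t'\to s'$ to be
\[ c_{s,s'}^{-1}\cdot\pair{\mu,\mu'}\cdot c_{t,t'}. \]
This preserves vertical identities and composites because the pairing does. Only~\eqref{eq:nullary} remains to be checked. For arrows it holds because it holds in $F$. For cells, its first equation follows from the first equation of~\eqref{eq:val}. Its second follows from the second equation of~\eqref{eq:val}, used at both source and target, together with Lemma~\ref{lem:theta}(a).
\end{proof}

Thus in $\D^F$ the composite of unary arrows is naturally isomorphic to their pairing. Under this isomorphism, the strict associativity law becomes the adjunction isomorphism $\theta^h$.

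\begin{thm}\label{thm:main}
For every $(\sC,\Omega)$ there is a canonical cover, bijective on objects, with a canonical valuation. Hence there is a strict $\ast$-poly double category $\dchu^\sharp(\sC,\Omega)$ with nullary part $\Omega()$, and a strict functor
\[ \pi:\dchu^\sharp(\sC,\Omega)\to\dchu(\sC,\Omega). \]
This functor is bijective on objects and vertical arrows. In positive arities it is surjective on horizontal arrows and bijective on cells with any given boundary.
\end{thm}
\begin{proof}
Let $F$ be the free $\ast$-polycategory on the objects of $\D_0$, with their involution, and on its arrows of positive arity. As for free cyclic operads~\cite{GK95}, its arrows are formal identities and isomorphism classes of finite trees with ordered loose ends. Each vertex is labelled by an arrow of $\D_0$, and its half-edges are numbered by the entries of that arrow. The two halves of an edge carry dual objects. Isomorphisms preserve all labels and numberings. Composition is grafting, and $\pi$ composes the labels. This is a cover.

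Let $T$ be a tree without loose ends. It has an edge, since all labels have positive arity. Cutting an edge $\varepsilon$ gives two unary trees; let $v_\varepsilon\in\Omega()$ be their pairing. Cutting distinct edges $\varepsilon_1,\varepsilon_2$ gives a binary tree $h$, with unary trees $t_i$ attached at $\varepsilon_i$. Put
\[ \theta_{\varepsilon_1\varepsilon_2}=\theta^h(t_1,t_2):v_{\varepsilon_1}\to v_{\varepsilon_2},\qquad \theta_{\varepsilon\varepsilon}=1. \]
These maps form a clique. Indeed, reversing two indices inverts the map, so it suffices to check one triangle for each set of three distinct edges. If one of the edges separates the other two, this is Lemma~\ref{lem:theta}(b). Otherwise the three edges bound a ternary subtree, and it is Lemma~\ref{lem:theta}(c).

Every finite tree has a center, namely the midpoint of any longest path, which is a vertex or an edge. If it is an edge, call it $\varepsilon(T)$. If it is a vertex, let $\varepsilon(T)$ be the edge at the first entry of that vertex. Isomorphisms preserve $\varepsilon(T)$ and the clique. So we may define
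\[ |T|=v_{\varepsilon(T)},\qquad c_{t,t'}=\theta_{\varepsilon(t\circ t'),\,\varepsilon}, \]
where $\varepsilon$ is the edge created by grafting $t$ to $t'$. This is symmetric in $t$ and $t'$. The second equation of~\eqref{eq:val} is the clique condition for $\varepsilon(T)$ and the two edges at the ends of $h$; those two edges coincide if $h$ is an identity. Now apply Lemma~\ref{lem:glue}.
\end{proof}

We write $\tchu^\sharp(\sC,\Omega)$ for the horizontal 2-polycategory. Up to equivalence, it does not depend on our use of trees.

\begin{prop}\label{prop:unique}
Any two covers with valuations give equivalent horizontal 2-polycategories.
\end{prop}
\begin{proof}
Call the covers $F_1$ and $F_2$. Let $F$ consist of the trees labelled by positive-arity arrows of $F_1\times_{\D_0}F_2$, with the objects of $\Omega()$ adjoined as further nullary arrows. Evaluation gives maps $\rho_k$ from $F$ to the horizontal arrows of $\D^{F_k}$, which are surjective on objects and on all hom-sets. Pull back the 2-cells along $\rho_1$, so that it becomes an equivalence.

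For a nullary tree $T$, cut an edge to write $T=t\circ t'$, and put
\[ \delta_T=(c^2_{\rho_2t,\rho_2t'})^{-1}\cdot c^1_{\rho_1t,\rho_1t'}:\rho_1T\to\rho_2T. \]
By~\eqref{eq:val}, this does not depend on the cut. Put $\delta=1$ on the adjoined arrows. Extend $\rho_2$ to 2-cells as the identity in positive arities, and as conjugation by $\delta$ in arity zero. By the formula in Lemma~\ref{lem:glue}, this preserves composition. So $\rho_2$ is also an equivalence.
\end{proof}

\begin{thm}\label{thm:units}
Suppose that $\sC$ has bipullbacks and bicategorical tensor products, unit and homs, and that $\Omega$ is an object. Then $\tchu^\sharp(\sC,\Omega)$ has strict duals, and bicategorical tensor products, cotensor products, unit and counit, with no restriction on arities.
\end{thm}
\begin{proof}
Under these hypotheses, Shulman~\cite[\S6]{Shu20} constructs all this structure in $\tchu(\sC,\Omega)$, and proves every instance of the universal properties not involving the nullary hom-category. His unit is $\top=(I,\Omega,\ul\top)$. Its universal arrow is the universal map $e:()\to I$, and $\ul\top(e,1)\cong1_\Omega$.

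Lift the universal arrows along $\pi$. Since $\pi$ is an equivalence in positive arities, it remains only to show that composition with the lift of $e$ is an equivalence
\[ \tchu^\sharp(\sC,\Omega)(\top;)\to\Omega(). \]
The maps $c$ identify this functor with the equivalence $\pi$ onto $\sC(;\Omega)$, followed by $\ul\top(e,-)\cong1$. The counit is dual.
\end{proof}

\section{Strict tensor products}\label{sec:tensors}

In this section $\sC$ is a $\cat$-enriched closed symmetric monoidal category with iso-comma objects, and $\Omega$ is an object. We then have $\pair{e,\omega}=\omega$ for $\omega:()\to\Omega$. Moreover, $\tchu(\sC,\Omega)$ has strict tensor products~\cite[\S6]{Shu20}. Here $(A\boxtimes B)^+=A^+\otimes B^+$, and $(A\boxtimes B)^-$ is the iso-comma object of
\[ [A^+,B^-]\to[A^+\otimes B^+,\Omega]\leftarrow[B^+,A^-]. \]
Passing to trees loses this strictness, but a better cover retains it.

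\begin{thm}\label{thm:tensors}
There is a cover with a valuation whose horizontal 2-polycategory has strict tensor and cotensor products. By Proposition~\ref{prop:unique}, it is equivalent to $\tchu^\sharp(\sC,\Omega)$.
\end{thm}

We first describe the cover. A \textbf{formula} is built from literals $A$ and $\bar A$, for objects $A$ of $\D$, using binary symbols $\boxtimes$ and $\diamond$. De~Morgan duality is an involution on formulas without fixed points. Interpreting $\bar A$ as $A\bu$, and the two symbols as tensor and cotensor, gives a map $\pi$ to the objects of $\D$ that commutes with duals.

Consider the many-sorted equational theory whose sorts are lists of formulas. It has the operations and axioms of a $\ast$-polycategory, constants $\upsilon$ of sort $(X,Y,(X\boxtimes Y)\bu)$, and operations
\[ \tau:(\Gamma,X,Y)\to(\Gamma,X\boxtimes Y). \]
Two further axioms say that $\tau$ is inverse to composition with $\upsilon$. The sets $\D_0(\pi\Gamma)$ form a model. Let $F$ be the free model with a generator of sort $\Gamma$ for each element of $\D_0(\pi\Gamma)$, for all nonempty $\Gamma$. The induced map $\pi:F\to\D_0$ is a cover.

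Each variable of an axiom occurs exactly once on each side, so a derivation matches up occurrences of generators bijectively. Thus every arrow of $F$ has a \textbf{presentation} $w(g_1,\dots,g_n)$, where the $g_j$ are generators and $w(x_1,\dots,x_n)$ is a term using each variable once. Two presentations give the same arrow just when some bijection of their variables matches the generators and makes the terms provably equal.

We may append extra entries to the sort of a variable of $w$, and carry them along unused. We call these \textbf{spectators}. Adding spectators takes axioms to axioms, up to reordering entries, and hence preserves provable equality. Composition at a spectator commutes with all the operations; for $\tau$ this is because $\tau$ is inverse to a composition.

\begin{lem}\label{lem:rigid}
Let $w(x_1,\dots,x_n)$ be a term of empty sort using each variable once. Then $n\ge1$, and no nontrivial sort-preserving permutation of the variables leaves $w$ provably unchanged.
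\end{lem}
\begin{proof}
We use proof nets for multiplicative linear logic without units. A \emph{linking} on a list of formulas partitions its occurrences of literals into dual pairs. Its graph consists of the syntax trees of the formulas and an edge for each pair. A \emph{switching} deletes, at each $\boxtimes$-vertex, one of the two edges to its children. (We switch $\boxtimes$ because our entries are on the left of the sequent.) A \emph{net} is a linking all of whose switchings are trees; in particular its graph is nonempty.

By~\cite{Gir87,DR89}, identity linkings are nets, and nets are closed under cut. Cut is computed by following paths through the two linkings, and is associative and unital. So nets form a model of our theory, in which $\upsilon$ is an identity linking and $\tau$ leaves the linking unchanged.

Let $x_j$ have sort $\Gamma_j$, and let $Z_j$ be the dual of the left-bracketed tensor product of $\Gamma_j$. Give $x_j$ the spectator $Z_j$, and interpret it as the identity linking on $(\Gamma_j,Z_j)$. Then $w$ evaluates to a net on $(Z_1,\dots,Z_n)$, so $n\ge1$.

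Suppose that a nontrivial permutation $\sigma$ leaves $w$ unchanged. Passing to a power, we may assume that it has prime order. It acts on the graph of the net, taking each position in $Z_j$ to the same position in the identical formula $Z_{\sigma j}$. If it fixes $j$, it fixes every literal occurrence in $Z_j$, hence their partners, and hence the indices of the formulas containing those partners. By connectedness it would then be trivial.

So $\sigma$ acts freely on the indices, and thus on the vertices. Choosing a switching one orbit at a time, we obtain a finite tree on which $\sigma$ acts without fixed vertices. It must therefore reverse the central edge. That edge cannot lie within a single syntax tree, so it joins dual literals. But $\sigma$ preserves literals, and no literal is self-dual.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tensors}]
For $g\in\D_0(A_1,\dots,A_n)$ with $n\ge1$, define $\hat g\in\D_0(\top,A_1,\dots,A_n)$ as follows. Its component at $\top$ is $K_1g$. Its other components are those of $g$, with an extra input $I$. Its clique is that of $g$ with the first vertex doubled. Then $\hat g\circ e=g$.

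For each $N\in F()$, choose a presentation and mark one occurrence of a generator in it. By Lemma~\ref{lem:rigid} this is possible, and any other presentation is related to the chosen one by a \emph{unique} bijection of variables. So every presentation of $N$ acquires a mark, which all such bijections preserve.

Suppose now that $N$ is written as a composite of arrows of $F$. Presentations of the factors combine to give one of $N$, and the mark lies in exactly one factor $f$. Evaluate the presentation of $f$ in $\D_0$, with the marked $g$ replaced by $\hat g$ and with $\top$ as a spectator. Call the result $\hat f$. Changing the presentations of the factors induces a bijection of variables that preserves both the factors and the mark. Hence the marked factor and $\hat f$ depend only on the factorization. We have
\[ \hat f\circ e=\pi f,\qquad \widehat{f\circ f'}=\hat f\circ\pi f' \]
whenever $f'$ is an adjacent factor.

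Put $|N|=\hat N$, which is an element of $\D_0(\top)$ and thus an object of $\Omega()$. If $N=t\circ t'$ with the mark in $t$, put
\[ c_{t,t'}=c_{t',t}=\theta^{\hat t}(e,t')\;:\;\hat N=\pair{\hat t\circ t',e}\longrightarrow\pair{\hat t\circ e,t'}=\pair{t,t'}. \]
This is unambiguous, since $t$ and $t'$ have different sorts.

We check the second equation of~\eqref{eq:val}. If the mark lies in $t_1$, it reads
\[ \theta^{\hat t_1\circ h}(e,t_2)=\theta^h(t_1,t_2)\cdot\theta^{\hat t_1}(e,h\circ t_2), \]
which is Lemma~\ref{lem:theta}(b). The case of $t_2$ is symmetric. If the mark lies in $h$, it reads
\[ \theta^{\hat h\circ t_1}(e,t_2)=\theta^h(t_1,t_2)\cdot\theta^{\hat h\circ t_2}(e,t_1), \]
which is Lemma~\ref{lem:theta}(c). So we have a valuation.

Finally, composition with $\upsilon$ is bijective on arrows by the definition of $F$, and bijective on 2-cells because it is so in $\tchu(\sC,\Omega)$. Thus tensor products are strict, and cotensor products are their duals.
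\end{proof}

\section{Two obstructions}\label{sec:obstructions}

We first show that some cover is needed, by classifying what can be done without one.

\begin{thm}\label{thm:old}
Suppose that $\sC$ has a strict unit and $\Omega$ is an object. The strict 2-polycategories that agree with $\tchu(\sC,\Omega)$ in positive arities, and have a given nullary hom-category $\mathcal N$, correspond bijectively to functors $Q:\Omega()\to\mathcal N$ sending every isomorphism to an identity. If $\Omega()=\Set$, such a functor identifies all parallel functions, and so sends all nonempty sets to isomorphic objects.
\end{thm}
\begin{proof}
Such a structure is determined by its composition functors
\[ H_A:\sC(;A^+)\times\sC(;A^-)\to\mathcal N. \]
Associativity for $h:(A_1,A_2)\to()$ says that
\begin{equation}\label{eq:H}
H_{A_1}(a_1,h_1a_2)=H_{A_2}(a_2,h_2a_1)
\end{equation}
as functors of $(a_1,h,a_2)$. Put $Q=H_\top(e,-)$. Each $y:()\to A^-$ gives, functorially, an arrow $(A,\top)\to()$ with components $y$ and $\ul A(1,y)$ and identity clique. Applying~\eqref{eq:H} to it gives $H_A=Q\pair{-,-}$.

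An arrow $(\top,\top)\to()$ amounts to an isomorphism $\alpha:\omega\to\omega'$ in $\Omega()$. There is a 2-cell from $1_\omega$ to $\alpha$ with components $(1_\omega,\alpha)$, and applying~\eqref{eq:H} to it gives $Q(1_\omega)=Q(\alpha)$.

Conversely, if $Q$ sends isomorphisms to identities, then $Q\pair{-,-}$ satisfies~\eqref{eq:nullary} by Lemma~\ref{lem:theta}(a). Lastly, functions $u,v:X\to Y$ factor as $[u,v]\,\mathrm{in}_1$ and $[u,v]\,s\,\mathrm{in}_1$, where $s$ is the symmetry of $X+X$. Hence $Qu=Qv$.
\end{proof}

\begin{rmk}
Restricting to ordinary adjunctions does not help. Let $\cA$ be the group $\{1,z\}$ regarded as a category, and let $A=(\cA,\cA\op,\hom)$. There is a 2-cell with components $(z,1)$ from the identity adjunction to another adjunction between the same functors. By~\eqref{eq:H}, $H_A(1,z)$ is an identity. So $H_A$ cannot even be isomorphic to the hom-functor.
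\end{rmk}

We turn to units. For the rest of this section we write $\otimes$ for tensor products, $\top$ for the unit and $\bot$ for the counit. Let $Y^*=Y\multimap\top$; this is \emph{not} the dual $Y\bu=Y\multimap\bot$. Let $\eta:Y\to Y^{**}$ be the canonical map. Any $G:B^*\to\top$ yields two maps $p_0,p_1:B^{***}\to\top$. The first is evaluation at $G$, and the second is $G\circ\eta^*$. In linear $\lambda$-notation,
\[ p_0(\Phi)=\Phi(G),\qquad p_1(\Phi)=G(\lambda b.\,\Phi(\eta b)). \]
They would agree if the triple dual diagram of~\cite{KM71} commuted. The following lemma is an instance of the rewiring of units studied in~\cite{Hug12,HH16}, but a direct proof is shorter.

\begin{lem}\label{lem:triple}
In any $\ast$-autonomous category, $p_0\otimes\bot\otimes\bot=p_1\otimes\bot\otimes\bot$.
\end{lem}
\begin{proof}
Write $s\cdot z$ for the action of $s:\top$. Since $\top\cong\bot\multimap\bot$, the pairing
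\begin{equation}\label{eq:perfect}
Y^*\otimes(Y\otimes\bot)\to\bot,\qquad k\otimes y\otimes z\mapsto k(y)\cdot z
\end{equation}
identifies $Y^*$ with $(Y\otimes\bot)\bu$. It therefore also identifies $Y\otimes\bot$ with $(Y^*)\bu$. Hence there is a map $\gamma_Y:Y^{**}\otimes\bot\to Y\otimes\bot$ such that, writing $\gamma_Y(H\otimes z)$ as $y\otimes z'$, we have
\[ H(k)\cdot z=k(y)\cdot z' \]
identically in $k:Y^*$.

Write $\gamma_{B^*}(\Phi\otimes z_1)$ as $k\otimes z_1'$, and $\gamma_B(G\otimes z_2)$ as $b\otimes z_2'$. A term of type $\top$ may act on either tensor factor. So using the two identities in the two possible orders gives
\begin{align*}
\Phi(G)\cdot(z_1\otimes z_2)&=G(k)\cdot(z_1'\otimes z_2)=k(b)\cdot(z_1'\otimes z_2'),\\
G(\lambda b.\,\Phi(\eta b))\cdot(z_1\otimes z_2)&=\Phi(\eta b)\cdot(z_1\otimes z_2')=k(b)\cdot(z_1'\otimes z_2').\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{thm:nogo}
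Let $\Omega$ be a category containing a nonidentity automorphism. Suppose that the two projections $\Omega\times\Omega\to\Omega$ are not joined by a zigzag of natural transformations. Then $\tchu^\sharp(\cat,\Omega)$ is not equivalent to the underlying 2-polycategory of any $\cat$-enriched $\ast$-autonomous category.
\end{thm}
\begin{proof}
Let $\cK$ be a 2-polycategory with bicategorical tensors, units and duals. Write $\pt D=\cK(;D)$ and $\co D=\cK(D;)$, and write $\pair{d,y}\in\cK(;)$ for the composite of $d\in\pt D$ and $y\in\co D$. Consider the following properties.
\begin{enumerate}
\item[(K1)] For every $D$, the category $\cK(D,D;)$ is equivalent to the category of triples consisting of functors $n_1,n_2:\pt D\to\co D$ and a natural isomorphism
\[ \theta_{d,d'}:\pair{d,n_1d'}\to\pair{d',n_2d}, \]
by the functor taking $n$ to $n_1d'=n(-,d')$, $n_2d=n(d,-)$ and $\theta=1$.
\item[(K2)] We have $\pt\top\simeq1$, the category $\cK(\top;\bot)$ contains a nonidentity automorphism, and the functor $S=-\otimes\bot:\cK(\top;\bot)\to\cK(\bot;\bot\otimes\bot)$ is faithful.
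\item[(K3)] There are $B$ and $G:B^*\to\top$ such that $\pt B^{***}$ is nonempty, and $p_0,p_1$ lie in different connected components of $\cK(B^{***};\top)$.
\end{enumerate}
These involve only composition and bicategorical universal properties, and are invariant under equivalence. We show that they hold in $\tchu^\sharp(\cat,\Omega)$, and that they cannot hold in a strict model.

\emph{The properties hold in $\tchu^\sharp(\cat,\Omega)$.} The functor $\pi$ gives equivalences $\pt D\simeq D^+$ and $\co D\simeq D^-$, and $c$ identifies composition with $\ul D$. So the category of triples is equivalent to $\tchu(\cat,\Omega)(D,D;)$. By~\eqref{eq:val}, the functor in (K1) then becomes $\pi$, which is an equivalence.

We have $\top^+=1$ and $\bot^+=\Omega$, so $\cK(\top;\bot)\simeq\Omega$. The forward component of $S\omega$ is the functor $z\mapsto(\omega,z)$ from $\Omega$ to $\Omega\times\Omega$. This proves (K2).

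For (K3), note that $Y^*=(Y\otimes\bot)\bu$. Thus $(Y^*)^-=Y^+\times\Omega$, the pairing of $Y^*$ is isomorphic to the projection onto this factor $\Omega$, and the backward component of $f^*$ is $f^+\times1$. Let
\[ r_Y:(Y^{**})^+\simeq\cK(Y^*;\top)\to[\Omega,Y^+] \]
take the first coordinate of the backward component. Then $r_{Y'}(H\circ f^*)\cong f^+\circ r_Y(H)$ for $f:Y\to Y'$. Also $r_Y(\eta y)$ is isomorphic to the constant functor at $y$, because $\eta y$ is the map $y^*:Y^*\to\top^*\simeq\top$.

Take $B=(\Omega,\Omega,\ul B)$ with $\ul B(b,z)=z$. There is an arrow $B\to\top$ whose backward component is the identity. So $B^*$ has a point, and hence so does $B^{***}$. Let $G:B^*\to\top$ have the diagonal $\Omega\to B^+\times\Omega$ as its backward component, so that $r_B(G)=1_\Omega$. Up to isomorphism, $r_{B^{**}}(p_0)$ is constant at $G$, while $r_{B^{**}}(p_1)$ is $z\mapsto\eta z$. Hence the functor
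\[ [\Omega,r_B]\circ r_{B^{**}}:\cK(B^{***};\top)\to[\Omega,[\Omega,\Omega]] \]
takes $p_0$ to $(z,z')\mapsto z'$ and $p_1$ to $(z,z')\mapsto z$. By hypothesis these lie in different components.

\emph{The properties cannot hold strictly.} Suppose that $\cK$ is a $\cat$-enriched $\ast$-autonomous category satisfying all three. Put $X=B^{***}$ and $D=X^*$. Let $d_0,d_1\in\pt D$ be the names of $p_0,p_1$. By~\eqref{eq:perfect} we may identify $\co D$ with $\cK(\top;X\otimes\bot)$, and then $\pair{d_i,y}=(p_i\otimes\bot)\circ y$. Consequently
\[ S\pair{d_i,y}=(p_i\otimes\bot\otimes\bot)\circ(y\otimes\bot), \]
and likewise on 2-cells. Lemma~\ref{lem:triple} applies to the underlying category of $\cK$. It shows that $S\pair{d_0,-}$ and $S\pair{d_1,-}$ are \emph{equal} functors; call this functor $W$.

Let $(n_1,n_2,\theta)$ be any triple as in (K1), and write $\theta_{ij}=\theta_{d_i,d_j}$. The triple is isomorphic to one whose third component is an identity. If $(\nu_1,\nu_2)$ is such an isomorphism, then
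\[ \pair{d_j,\nu_2d_i}\cdot\theta_{ij}=\pair{d_i,\nu_1d_j}. \]
Applying $S$ gives $S\theta_{ij}=W(\nu_2d_i)^{-1}\cdot W(\nu_1d_j)$, and therefore
\begin{equation}\label{eq:rectangle}
S\theta_{11}=S\theta_{10}\cdot(S\theta_{00})^{-1}\cdot S\theta_{01}.
\end{equation}

Now choose $x\in\pt X$, and $\omega:\top\to\bot$ with an automorphism $\alpha\ne1$. Put $y=x\otimes\omega\in\co D$. Then $\pair{d,y}=d(x)\otimes\omega$, and $d(x)$ lies in $\pt\top\simeq1$. So there are isomorphisms $\iota_d:\pair{d,y}\to\omega$, natural in $d$. Let $n_1$ and $n_2$ be constant at $y$. Any function $\chi$ from the connected components of $\pt D\times\pt D$ to $\mathrm{Aut}(\omega)$ gives a triple, with
\[ \theta_{d,d'}=\iota_{d'}^{-1}\cdot\chi(d,d')\cdot\iota_d. \]
First take $\chi=1$ everywhere, and then change it to $\alpha$ on the component of $(d_1,d_1)$ alone. By (K3), this does not change the right side of~\eqref{eq:rectangle}. Since $S$ is faithful, it does change the left side. This is a contradiction.
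\end{proof}

\begin{cor}
For a groupoid $\Omega$, the 2-polycategory $\tchu^\sharp(\cat,\Omega)$ is equivalent to a $\cat$-enriched $\ast$-autonomous category if and only if $\Omega$ is equivalent to a discrete category.
\end{cor}
\begin{proof}
A zigzag between the projections would compose to a natural isomorphism. Naturality at $(\alpha,1)$ would then force every automorphism $\alpha$ to be trivial. So Theorem~\ref{thm:nogo} gives one direction.

Conversely, suppose that all automorphisms are trivial, and let $q:\Omega\to\pi_0\Omega$ be the quotient. A clique on the $K_if$ exists just when the functors $qK_if$ agree, and it is then unique. Condition~\eqref{eq:cell} is automatic. So $q$ and $\pi$ induce an equivalence onto the ordinary Chu construction on $(\cat,\pi_0\Omega)$, with families of natural transformations as 2-cells. This is a $\cat$-enriched $\ast$-autonomous category.
\end{proof}

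\section{Parametrized mates over any base}\label{sec:mates}

We return to an arbitrary $(\sC,\Omega)$. A general cell of the double Chu construction is not determined by one of its components. We now single out a substructure in which it is.

\begin{defn}
An object $A$ is \textbf{biextensional} if the functors
\[ \sC(\Gamma;A^-)\to\Omega(A^+,\Gamma),\qquad a\mapsto\ul A(1,a) \]
are fully faithful, and the same holds for $A\bu$. A vertical arrow $u:A\to B$ is \textbf{Kan} if, for all $a:\Gamma\to A^-$ and $M\in\Omega(B^+,\Gamma)$, the map
\[ \hom\big(\ul B(1,u^-a),M\big)\to\hom\big(\ul A(1,a),M(u^+)\big),\qquad \beta\mapsto\beta(u^+)\cdot\ul u(1,a) \]
is bijective, and the same holds for $u\bu$.
\end{defn}

Call $M\in\Omega(A_1^+,\dots,A_n^+)$ \textbf{representable in each variable} if for each $i$ it is isomorphic to some $\ul A_i(1,f_i)$.

\begin{thm}\label{thm:mates}
The biextensional objects and the Kan arrows between them, with all horizontal arrows and cells relating these, form a sub-$\ast$-poly double category of $\dchu^\sharp(\sC,\Omega)$. It has the following properties.
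\begin{enumerate}
\item[(a)] For every $n\ge0$, the horizontal hom-category with entries $(A_1,\dots,A_n)$ is equivalent to the full subcategory of $\Omega(A_1^+,\dots,A_n^+)$ on the objects representable in each variable.
\item[(b)] For each entry $i$, the map $\mu\mapsto\mu_i$ is a bijection from cells $f\to g$ over $\vec u$ to 2-cells $u_i^-f_i\Rightarrow g_i(\vec u^{\,+})$ in $\sC$.
\end{enumerate}
\end{thm}
\begin{proof}
Both classes are closed under duals, and identities are Kan. For a composite $vu$, the map in the definition is the map for $v$ at $(u^-a,M)$, followed by the map for $u$ at $(a,M(v^+))$. So Kan arrows compose.

Let $u:A\to B$ be Kan with $B$ biextensional. Then $Y_u$ is the composite of two bijections
\[ \hom(u^-a,b)\cong\hom\big(\ul B(1,u^-a),\ul B(1,b)\big)\cong\hom\big(\ul A(1,a),\ul B(u^+,b)\big). \]
Cells therefore correspond to families $(\kappa_j)$ satisfying~\eqref{eq:cell}. Since $\theta^f$ and $\theta^g$ are cliques, any one $\kappa_i$ extends uniquely to such a family. This proves (b).

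Taking the $u_j$ to be identities, the same argument shows that $K_1$ is fully faithful for $n\ge1$. Its values are representable in each variable. Conversely, isomorphisms $\rho_i:M\to\ul A_i(1,f_i)$ give the clique $\rho_j\rho_i^{-1}$, and hence an arrow $f$ with $K_1f\cong M$. For $n=0$, both categories in (a) are $\Omega()$.
\end{proof}

The resulting bijections $\mu_i\leftrightarrow\mu_j$ are the mate correspondence. They respect pasting in both directions, because cells compose componentwise. Part (b) used only the bijectivity of the maps $Y_u$, and that condition cannot be weakened.

\begin{prop}
Let $\sC$ be a $\cat$-enriched closed symmetric monoidal category, $\Omega$ an object, and $u:A\to B$ a vertical arrow. Suppose that, for every object $E$ and all arrows $f$ and $g$ with entries $(A,E)$ and $(B,E)$, each $\mu_2:f_2\Rightarrow g_2u^+$ extends uniquely to a cell over $(u,1_E)$. Then $Y_u$ is bijective for all $a$ and $b$.
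\end{prop}
\begin{proof}
By taking tensor products, we may assume that $a$ and $b$ have a single input $X$. Let $E=(X,[X,\Omega],\mathrm{ev})$. Let $f$ have components $a$ and the transpose of $\ul A(1,a)$, with identity clique, and define $g$ likewise from $b$. Then $\mu_2$ is the transpose of an arbitrary map $\kappa:\ul A(1,a)\to\ul B(u^+,b)$, and~\eqref{eq:cell} says that $Y_u(\mu_1)=\kappa$.
\end{proof}

\begin{eg}
Let $\cV$ be any symmetric monoidal category, with no closedness or completeness assumed. Let $\sC$ consist of $\cV$-categories, and let $\Omega(\cA_1,\dots,\cA_n)$ be the category of covariant modules over $\cA_1\otimes\dots\otimes\cA_n$. Thus $\Omega()=\cV$. Put $[\cA]=(\cA,\cA\op,\hom)$, and $[U]=(U,U\op,\hom_U)$ for a $\cV$-functor $U$.

Let $a:\cX\to\cA\op$. By the Yoneda argument, module maps $\cA(a\xi,x)\to M(x,\xi)$ correspond to families $I\to M(a\xi,\xi)$ that are extranatural in $\xi$. One direction evaluates at identities, and the other uses the action of $\cA$ on $M$. Taking $M(x,\xi)=\cA(b\xi,x)$ shows that $[\cA]$ is biextensional. For $[U]$, both sets in the Kan condition consist of the extranatural families $I\to M(Ua\xi,\xi)$, and the map between them is the identity. So $[U]$ is Kan. The dual conditions are the same statements for opposite categories.

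We obtain a strict $\ast$-poly double category of $\cV$-categories, $\cV$-functors, multivariable $\cV$-adjunctions and mates, whose nullary part is $\cV$. For $\cV=\Set$, the functor $\pi$ maps it onto Shulman's $\madj$, and is an equivalence in every positive arity. This is the promised strict structure in which a $(0,0)$-variable adjunction is a set.
\end{eg}

\begin{eg}
The definitions and the two inverse formulas in the last example involve only finite limits of sets. They therefore remain valid when $\cV$ is a symmetric monoidal category internal to any finitely complete category. In presheaves on a category $S$ with finite products, such a $\cV$ is a split indexed monoidal category. The $\cV$-categories with a representable object of objects are then the small enriched indexed categories of~\cite{Shu13}. If $S$ has finite limits, a splitting of its self-indexing gives the categories internal to $S$. These include split indexed categories, as internal categories in presheaves.
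\end{eg}

\section{Dimension $(1,1)$: representability}\label{sec:rep}

Now let $\cC$ be an ordinary closed symmetric monoidal category with finite limits. Let $\Omega$ be an internal polycategory, with object of objects $\Omega_0$ and objects of polyarrows $\Omega_{m,n}$. We recall from~\cite[\S3]{Shu20} the polycategory $\adj(\Gamma)=\adj_\cC(\Omega)(\Gamma)$, for $\Gamma\in\cC$.

Its objects are triples $\phi=(\phi^+,\phi^-,\ul\phi)$ with $\ul\phi:\Gamma\otimes\phi^+\otimes\phi^-\to\Omega_0$. In a morphism $(\phi_1,\dots,\phi_m)\to(\psi_1,\dots,\psi_n)$, call $\phi_i^+$ and $\psi_j^-$ the \emph{inputs} of the respective entries, and $\phi_i^-$ and $\psi_j^+$ their \emph{outputs}. The morphism has a \emph{primary component} at each entry, going from the tensor product of the other inputs to the output of that entry. It also has a \emph{secondary component}, going from the tensor product of $\Gamma$ and all inputs to $\Omega_{m,n}$. The sources and targets of the latter must be the results of substituting the primary components into the $\ul\phi_i$ and $\ul\psi_j$. Composition substitutes primary components and composes secondary ones.

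An \textbf{$m$-ary tensor product} in a polycategory $P$ is an arrow $(\phi_1,\dots,\phi_m)\to\tau$ inducing bijections $P(\tau,\Lambda;\Delta)\cong P(\vec\phi,\Lambda;\Delta)$. For $m=0$ this is a unit.

\begin{defn}
We say that $\Omega$ has \textbf{$m$-ary tensor families} if there is a map $u:T\to\Omega_{m,1}$ such that, for all $k,n\ge0$, composition with $u$ is an isomorphism
\begin{equation}\label{eq:family}
T\times_{\Omega_0}\Omega_{1+k,n}\to\Omega_{m+k,n}.
\end{equation}
The pullback matches the target of $u$ with the first source. \textbf{Cotensor families} are dual.
\end{defn}

\begin{thm}\label{thm:rep}
Let $m\ge0$. If $\Omega$ has $m$-ary tensor families, then every $\adj(\Gamma)$ has $m$-ary tensor products. If $\cC$ has an initial object, the converse holds. The same is true for cotensors.
\end{thm}
\begin{proof}
Given $u$ and $\phi_1,\dots,\phi_m$, put $X=\bigotimes_i\phi_i^+$ and $X_i=\bigotimes_{j\ne i}\phi_j^+$. Form the pullback
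\[ N=\Big(\prod_i[X_i,\phi_i^-]\Big)\times_{[\Gamma\otimes X,\Omega_0^m]}[\Gamma\otimes X,T]. \]
Thus a map $Y\to N$ consists of maps $g_i:X_i\otimes Y\to\phi_i^-$ and $t:\Gamma\otimes X\otimes Y\to T$, such that the $i$th source of $ut$ is $g_i^*\ul\phi_i$. Let $(g^0,t^0)$ correspond to $1_N$. Put $\tau=(X,N,\ul\tau)$, where $\ul\tau$ is the target of $ut^0$. There is an arrow $\vec\phi\to\tau$ with primary components $g_i^0$ and $1_X$, and secondary component $ut^0$.

Let $\Lambda$ and $\Delta$ have lengths $k$ and $n$, and let $Y$ be the tensor product of their inputs. A morphism $(\tau,\Lambda)\to\Delta$ consists of primary components at $\Lambda$ and $\Delta$, a map $(g,t):Y\to N$, and a secondary component $\beta$ whose first source is the target of $ut$. Its composite with $\vec\phi\to\tau$ has the same components at $\Lambda$ and $\Delta$, the components $g_i$ at the $\phi_i$, and secondary component $\beta\circ ut$. By~\eqref{eq:family}, every secondary component for $(\vec\phi,\Lambda)\to\Delta$ arises from a unique pair $(t,\beta)$. So $\tau$ is a tensor product. Note that each instance of its universal property used only the corresponding instance of~\eqref{eq:family}.

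For the converse, let $\vec\phi\to\tau$ be any tensor product. For $Z\in\cC$ there is a unique object $\psi$ with $\psi^+=Z$ and $\psi^-=0$. A morphism $\vec\phi\to\psi$ is just a map $X\to Z$, since all its other components have initial domain. By the Yoneda lemma, the component $X\to\tau^+$ is therefore invertible, and we may take it to be an identity.

Work first in $\adj(I)$, and put
\[ G_Z=(Z,[Z,\Omega_0],\mathrm{ev}),\qquad G'_Z=([Z,\Omega_0],Z,\mathrm{ev}). \]
A primary component at a source $G_Z$, or at a target $G_Z'$, is just the transpose of the corresponding boundary of the secondary component. So it contributes neither data nor conditions. Let $\tau=(I,T,\ul\tau)$ be the tensor product of $m$ copies of $G_I$. Its universal arrow amounts to a map $u:T\to\Omega_{m,1}$ with target $\ul\tau$.

Suppose that $k+n>0$. Let $\Lambda$ consist of $k$ copies of $G_I$ and $\Delta$ of $n$ copies of $G_I'$, and change the subscript of one of these entries to $Z$. The universal property of $\tau$ then says that $\cC(Z,-)$ sends~\eqref{eq:family} to a bijection. Hence~\eqref{eq:family} is invertible.

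It remains to treat $k=n=0$. In $\adj(Z)$, take each $\phi_i$ to be $(I,[Z,\Omega_0],\mathrm{ev})$, and apply the construction of the first paragraph to the $u$ just found. It gives an object $\tau'$ with $\tau'^+=I$ and $\tau'^-\cong[Z,T]$. We already know that $\tau'$ is universal for $(k,n)=(0,1)$. So it is isomorphic, compatibly with the universal arrows, to the tensor product whose existence we assumed. It is therefore universal for $(0,0)$ too. That instance says that $\cC(Z,-)$ sends $T\times_{\Omega_0}\Omega_{1,0}\to\Omega_{m,0}$ to a bijection.

For cotensors, replace $\Omega$ by its opposite and exchange $+$ with $-$.
\end{proof}

\begin{eg}
If $\Omega$ has tensor products, take $T=\Omega_0^m$. The pullback $N$ is then a product, and we recover the Dialectica tensor. If $\Omega$ is Frobenius-discrete in the sense of~\cite[\S5]{Shu20}, so that $\Omega_{m,n}=\Omega_0$ for all $m,n$, take $T=\Omega_0$. Then $N$ is a pullback along a diagonal, and we recover the Chu tensor.
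\end{eg}

\begin{eg}
Let $E$ be an effect algebra~\cite{FB94} with $0\ne1$, such as the projections on a nonzero Hilbert space. Write $a'$ for the orthosupplement of $a$. Let $\Omega$ have one arrow $(a_1,\dots,a_m)\to(b_1,\dots,b_n)$ if
\[ a_1+\dots+a_m+b_1'+\dots+b_n' \]
is defined, and none otherwise. Identities exist because $a+a'$ is defined. Composites exist because, if $x+c'$ and $c+y$ are defined, then $x\le c$ and so $x+y$ is defined. Thus $\Omega$ is a $\ast$-polycategory.

By associativity, the summable $m$-tuples with their sums form tensor families, and dually there are cotensor families. The polycategory $\adj_\Set(\Omega)(1)$ inherits duals from $\Omega$ by~\cite[\S7]{Shu20}. So by Theorem~\ref{thm:rep} it is a $\ast$-autonomous category. However, $\Omega$ is not Frobenius-discrete, since it has an arrow $0\to1$. Nor does it have tensor products, since it has no arrows out of $(1,1)$.
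\end{eg}

\end{document}
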